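\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\renewcommand{\d}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\fR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Presymplectic BV actions for mixed-symmetry fields in (A)dS]
{Presymplectic BV actions for bosonic fields of arbitrary symmetry type in (anti-)de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
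A free bosonic field in (anti-)de Sitter space is labelled by a Young diagram and a mass. Its equations of motion are known for all values of these labels, while its Lagrangian description has remained incomplete. In this work we construct an explicit covariant action for every diagram and every real squared mass, including all massless and partially massless values. The action is real, has at most two derivatives, involves finitely many fields and imposes no differential constraints on fields or gauge parameters. It is obtained by rewriting the Fierz--Pauli equations as a gauge PDE that carries a compatible presymplectic structure, given by a product over boxes of the diagram. This structure is nondegenerate for massive fields. At the critical masses it acquires a kernel, and we prove that the symplectic quotient describes precisely the corresponding gauge field. The flat limit of the quotient is a sum of Labastida actions with the spectrum predicted by Brink, Metsaev and Vasiliev.
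\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In more than four dimensions the spin of a bosonic particle is a Young diagram, and most spins are not described by totally symmetric tensors. Such mixed-symmetry fields fill the spectrum of string theory and appear in higher spin gravity. To quantize them or to look for their interactions one first needs a free action.

In Minkowski space the action is known for every diagram, thanks to Siegel and Zwiebach~\cite{SZ} and Labastida~\cite{Lab}; see also~\cite{AGT}. In (anti-)de Sitter space it is known for totally symmetric fields, whether massless, partially massless or massive~\cite{Fronsdal,DW,Zin01}. General diagrams behave differently. Metsaev~\cite{Met} found that a diagram has several critical masses, each with only one of the gauge symmetries of the flat theory. Brink, Metsaev and Vasiliev (BMV)~\cite{BMV} constructed an action for the simplest example by coupling two flat massless fields, and conjectured which flat fields make up a general massless field in AdS.

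The equations of motion are by now well understood. They were constructed for arbitrary diagrams, and the BMV conjecture was proved at this level, in~\cite{BIS,Sk09,AG}. The Lagrangian results are more limited. For the unitary massless fields in AdS there is the frame-like action of~\cite{ASV}, and for massless fields there are Maxwell-like Lagrangians with differentially constrained gauge parameters~\cite{CF}. Gauge invariant actions for massive fields were found for diagrams with two columns~\cite{dM} and with two rows~\cite{Zin09,RM}. Recent BRST constructions treat symmetric partially massless fields~\cite{BFK} and mixed-antisymmetric fields in flat space~\cite{R26}.

The work closest to ours is that of Biswas and Siegel~\cite{BS}, who obtained actions for massive fields of any spin by radial reduction of the Siegel--Zwiebach action. The pairing inherited from the ambient space couples two conjugate degrees of homogeneity. By itself it therefore gives an action for a pair of fields, or for a complex field, and it does not isolate the gauge field at a critical mass. For symmetric tensors the passage to a single real field was carried out in~\cite{HW}. To our knowledge, an action for a single field of general symmetry type, covering the massive, massless and partially massless cases, has not been found.

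Our approach to this problem is taken from Grigoriev's work~\cite{G22} on presymplectic gauge PDEs; see also~\cite{AG13,GG}. There one starts from equations of motion and looks for a compatible presymplectic structure, which is allowed to be degenerate. A Batalin--Vilkovisky (BV) system then lives on the symplectic quotient. It is in general weaker than the initial equations. This is just what is needed here, because at a critical mass the action has to possess a gauge symmetry that the massive equations do not have.

In this work we solve the problem for all bosonic fields. For each diagram we construct a family of gauge PDEs, polynomial in the squared mass, and show that every member is equivalent to the Fierz--Pauli equations (Proposition~\ref{prop:reduction}). We then find a compatible presymplectic structure in closed form. The resulting action~\eqref{action} describes the massive field whenever the mass is not critical (Proposition~\ref{prop:action}). At a critical mass the same formula, read on the symplectic quotient, describes the massless or partially massless field and nothing else (Proposition~\ref{prop:gauge}). The statement about massive fields holds for smooth solutions. The one about gauge fields is proved, as is usual in this subject, for jets of solutions. We also determine the flat limit, which gives the Lagrangian form of the BMV conjecture. Fermionic fields are not considered.

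Section~\ref{sec:prelim} recalls presymplectic BV systems in the linear case, the fields to be described, and the oscillator algebra. The gauge PDE is constructed in Section~\ref{sec:pde} and its presymplectic structure in Section~\ref{sec:presymp}. Section~\ref{sec:quotient} identifies the symplectic quotients at critical masses, and Section~\ref{sec:flat} deals with the flat limit. Two oscillator computations are given in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear presymplectic BV systems}\label{sec:linear}

A linear gauge system on a pseudo-Riemannian manifold $X$ is a graded vector bundle $\cE$ of finite rank with a differential operator $Q$ of degree $1$ such that $Q^2=0$. Fields are sections $\Upsilon$ of degree $0$, the equations of motion are $Q\Upsilon=0$, and gauge parameters are sections of degree $-1$. This is a BV system at the level of equations of motion, and so it defines a gauge PDE~\cite{G22}. We call two such systems equivalent if they are homotopy equivalent, with all maps and homotopies given by differential operators.

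\begin{definition}\label{def:presymp}
A compatible presymplectic structure on $(\cE,Q)$ is a fibrewise skew form $\omega$ of constant rank, pairing degree $n$ with degree $1-n$, such that
\begin{equation}\label{compat}
\int_X\omega(Q\Upsilon,\Upsilon')+(-1)^{\deg\Upsilon}\int_X\omega(\Upsilon,Q\Upsilon')=0
\end{equation}
for compactly supported sections.
\end{definition}

Such a structure defines the gauge invariant action $\half\int\omega(\Upsilon,Q\Upsilon)$. If $\omega$ is nondegenerate, the Euler--Lagrange equations are $Q\Upsilon=0$, and the same expression evaluated on supersections is the BV master action. In general, \eqref{compat} shows that $Q$ preserves the sections of $\ker\omega$. Hence $Q$, $\omega$ and the action descend to the symplectic quotient $\cE/\ker\omega$, which is an ordinary BV system. This is the linear case of the construction in~\cite[Section 4.3]{G22}.

\subsection{Fields in constant curvature space}\label{sec:fields}

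From now on $X$ is the quadric $x\cdot x=\sigma$ in a pseudo-Euclidean space $\fR^{d+1}$, where $d\geq3$ and $\sigma=\pm1$. De Sitter space has $\sigma=1$ and anti-de Sitter space has $\sigma=-1$. The signature plays no role, and we write $O(d)$ for the full orthogonal group of a tangent space.

For a Young diagram $\kappa=(\kappa_1\geq\kappa_2\geq\ldots)$ let $V_\kappa$ be the $O(d)$-module of traceless tensors of type $\kappa$. It is zero if the first two columns have more than $d$ boxes in total. The remaining $V_\kappa$ are irreducible and pairwise inequivalent. We write $\lambda\prec\kappa$ if $\kappa_1\geq\lambda_1\geq\kappa_2\geq\lambda_2\geq\ldots$, and we denote the quadratic Casimir eigenvalue of $O(D)$ by
\[
\chi_D(\kappa)=\sum_i\kappa_i(\kappa_i+D-2i)\,.
\]

Fix a diagram $\mu$ with $k$ rows, where
\begin{equation}\label{range}
1\leq k\leq\frac{d-1}{2}\,.
\end{equation}
Up to Hodge duality this covers all nonzero bosonic spins. For $2k=d-1$ both chiralities are included. Fix also a real number $\nu^2$, of either sign. The Fierz--Pauli equations for a traceless tensor field $\phi$ of type $\mu$ are
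\begin{equation}\label{FP}
\Big(\nabla^2+\sigma\big(\nu^2-\tfrac{(d-1)^2}{4}-|\mu|\big)\Big)\phi=0\,,\qquad \nabla\cdot\phi=0\,,
\end{equation}
where the divergence is taken on any index. In AdS the lowest energy is $\Delta=\frac{d-1}{2}+\nu$.

Let $h_j$ be the height of the $j$-th column of $\mu$ and set
\begin{equation}\label{ell}
\ell_j=j-h_j+\frac{d-3}{2}\,,\qquad x_j=\ell_j^2-\nu^2\,,\qquad j=1,\ldots,\mu_1\,.
\end{equation}
By~\eqref{range} we have $0\leq\ell_1<\ell_2<\ldots$, so at most one $x_j$ vanishes. If none does, \eqref{FP} defines the \emph{massive field}. If $x_j=0$ the mass is called \emph{critical}. Put
\begin{equation}\label{ptf}
p=h_j\,,\qquad t=\mu_p-j+1\,,\qquad f=(\mu_1-1,\ldots,\mu_p-1,\;j-1,\;\mu_{p+1},\ldots,\mu_k)\,,
\end{equation}
and let $\mu^\circ$ be $\mu$ with $t$ boxes removed from row $p$. It is known~\cite{Met,Sk09,AG} that at this mass \eqref{FP} has a covariant gauge symmetry
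\begin{equation}\label{onshell}
\delta\phi=\big(\nabla^t\epsilon\big)_\mu+\text{lower order terms}\,.
\end{equation}
Here the subscript denotes the projection to $V_\mu$, and $\epsilon$ is an arbitrary solution of the Fierz--Pauli equations with diagram $\mu^\circ$ and a suitable mass. The \emph{gauge field} is defined by \eqref{FP} modulo~\eqref{onshell}. It is called massless if $t=1$ and partially massless if $t>1$. In the unfolded description it is a $p$-form with values in the $O(d+1)$-module of type $f$~\cite{Sk09}.

\subsection{Oscillators}\label{sec:osc}

We first recall a classical fact~\cite{KV,Howe}. Let $\Harm(u_1,\ldots,u_s)$ be the space of totally traceless polynomials in $s$ vectors of $\fR^D$. As a module over $O(D)\times\mathfrak{gl}(s)$ it is the sum of $V_\kappa\otimes F_\kappa$ over diagrams with at most $s$ rows, where $F_\kappa$ is the irreducible $\mathfrak{gl}(s)$-module of type $\kappa$. Moreover,
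\begin{equation}\label{regular}
\text{the products }u_i\cdot u_l,\ i\leq l,\text{ form a regular sequence if }D\geq 2s-1\,.
\end{equation}
Indeed, the complex $s$-tuples spanning an isotropic subspace of dimension $r$, if there are any, have codimension $\frac{s(s+1)}2+(s-r)\big(D-\frac{s+3r+1}{2}\big)$, which is at least $\frac{s(s+1)}2$.

Now let $D\geq 2k+1$. Let $\cF$ be the space of real polynomials in vectors $u_i\in\fR^D$ and anticommuting variables $b_i,c_i$, where $i=1,\ldots,k$. We write $\d_i=\d/\d u_i$ and sum over repeated indices. There is a nondegenerate symmetric bilinear form on $\cF$ with $(1,1)=1$ and
\[
(u_i^m)^\dagger=\d_i^m\,,\qquad b_i^\dagger=\d_{c_i}\,,\qquad c_i^\dagger=\d_{b_i}\,.
\]
The operators
\begin{equation}\label{sp}
\begin{gathered}
T_{il}=\d_i\cdot\d_l-\d_{b_i}\d_{c_l}-\d_{b_l}\d_{c_i}\,,\qquad
T^\dagger_{il}=u_i\cdot u_l-b_ic_l-b_lc_i\,,\\
N_{il}=u_i\cdot\d_l+b_i\d_{b_l}+c_i\d_{c_l}
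\end{gathered}
\end{equation}
span $\mathfrak{sp}(2k)$ once $\frac{D-2}{2}\delta_{il}$ is added to $N_{il}$. They commute with $O(D)$ and with
\begin{equation}\label{osp}
\begin{gathered}
S^m=c_i\d_i^m+u_i^m\d_{b_i}\,,\qquad \bar S^m=b_i\d_i^m-u_i^m\d_{c_i}\,,\\
\Theta=c_i\d_{b_i}\,,\qquad\bar\Theta=b_i\d_{c_i}\,,\qquad G=c_i\d_{c_i}-b_i\d_{b_i}\,.
\end{gathered}
\end{equation}
The operators $S^m$ and $\Theta$ are symmetric, $G$ is skew, and $\{S^m,S^n\}=2\eta^{mn}\Theta$. The quadratic Casimir operator of $\mathfrak{sp}(2k)$ is, up to a constant,
\begin{equation}\label{casimir}
\begin{aligned}
C&=N_{il}N_{li}+(D-k-3)N_{ii}-T^\dagger_{il}T_{il}\\
&=C_L-2S^m\bar S_m-4\Theta\bar\Theta-G(G+D-2)\,,
\end{aligned}
\end{equation}
where $C_L$ is the Casimir operator of $O(D)$. The second equality is checked in the Appendix.

Let $\cH\subset\cF$ be the common kernel of the $T_{il}$. Let $\cH^\lambda$ be its isotypic component of type $\lambda$ for the algebra $\mathfrak{gl}(k)$ spanned by the $N_{il}$, and let $U_\lambda\subset\cH^\lambda$ be the space of highest weight vectors. The form is indefinite even in Euclidean signature, so the decomposition into traces needs a proof.

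\begin{prop}\label{prop:traces}
\begin{enumerate}
\item $\cF$ is the orthogonal direct sum of the spaces $\cF^\lambda=\fR[T^\dagger]\otimes\cH^\lambda\cong U_\lambda\otimes M_\lambda$. The operators~\eqref{sp} act on $M_\lambda$, while $O(D)$ and~\eqref{osp} act on $U_\lambda$. The form on $\cF^\lambda$ is the product of a nondegenerate form on $U_\lambda$ and a positive definite form on $M_\lambda$, and $C=\chi_{D-2}(\lambda)$ on $\cF^\lambda$.
\item Each of the variables $u_i,b_i,c_i$, and each derivative with respect to them, maps $\cF^\lambda$ to the sum of those $\cF^{\lambda'}$ for which $\lambda'$ differs from $\lambda$ by one box.
\item If $\cH$ is filtered by the degree in $b$, or by the degree in $c$, the associated graded space is $\Harm(u)\otimes\Lambda(b,c)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\chi=\chi_{D-2}$. The box in row $i$ and column $j$ contributes $2(j-i)+D-3$ to $\chi$. For $i\leq k$ this is nonnegative, and it can vanish only for $(i,j)=(k,1)$. Therefore, for diagrams with at most $k$ rows,
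\begin{equation}\label{ineq}
\chi(\kappa)>\chi(\lambda)\qquad\text{if }\lambda\subset\kappa\text{ and }|\kappa|\geq|\lambda|+2\,.
\end{equation}

Let $\cI$ be the ideal generated by the $T^\dagger_{il}$. On vectors of $\mathfrak{gl}(k)$-type $\kappa$ one has $C=\chi(\kappa)-T^\dagger_{il}T_{il}$. Thus $C=\chi(\kappa)$ on the type $\kappa$ part of $\cH$ and of $\cF/\cI$. Each $\cI^s/\cI^{s+1}$ is a quotient of the tensor product of $\cF/\cI$ with the polynomials of degree $s$ in $T^\dagger$. So on the type $\kappa$ part of $\cI$ all eigenvalues of $C$ have the form $\chi(\lambda)$ with $\lambda$ as in~\eqref{ineq}. Hence $\cH\cap\cI=0$. As $\cH=\cI^\perp$, it follows that $\cF=\cH\oplus\cI$, that $\cF=\fR[T^\dagger]\cH$, and that the form is nondegenerate on $\cH$.

Let $M_\lambda=\fR[T^\dagger]\otimes F_\lambda$ be the induced $\mathfrak{sp}(2k)$-module, with the contravariant form that is positive on $F_\lambda$. The natural map $\bigoplus U_\lambda\otimes M_\lambda\to\cF$ is onto and preserves the forms. If $v\in M_\lambda$ is a nonzero vector of type $\kappa$ and of positive degree in $T^\dagger$, then $T^\dagger_{il}T_{il}v=(\chi(\kappa)-\chi(\lambda))v\neq0$, and
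\[
\big(\chi(\kappa)-\chi(\lambda)\big)(v,v)=\sum_{i,l}(T_{il}v,T_{il}v)\,.
\]
By induction on the degree the form on $M_\lambda$ is positive definite. This is the usual Casimir test for unitarity. The form on $\bigoplus U_\lambda\otimes M_\lambda$ is then nondegenerate, so the map is injective. This proves (1).

The span of the variables and derivatives is stable under commutators with $T^\dagger$, so it suffices to prove (2) on vectors $v\in\cH^\lambda$. A derivative of $v$ lies in $\cH$, and by the Pieri rule its types have one box less than $\lambda$. If $\xi$ is a variable, the component of $\xi v$ in $\cH$ has types with one box more. The component in $\cI$ is determined by the vectors $T_{il}\xi v$, which are derivatives of $v$. Since $T_{il}$ preserves each $\cF^{\lambda'}$, this component lies in the spaces $\cF^{\lambda'}$ with one box less.

For (3), the top degree term of an element of $\cH$ is annihilated by $\d_i\cdot\d_l$, which gives one inclusion. By (1) and~\eqref{regular}, the Hilbert series of both $\cH$ and $\Harm(u)\otimes\Lambda(b,c)$ equal that of $\cF$ times $(1-q^2)^{k(k+1)/2}$.
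\end{proof}

For functions on $\fR^D$ with values in $U_\lambda\otimes\Lambda(c_0)$, where $c_0$ is one more anticommuting variable, the operator
\begin{equation}\label{Qflat}
Q_{\rm flat}=c_0\Box+S^m\frac{\d}{\d x^m}-\Theta\,\d_{c_0}
\end{equation}
squares to zero. This is the Siegel--Zwiebach form of the Labastida theory of spin $\lambda$~\cite{SZ,AGT}.

\section{Fierz--Pauli equations as a gauge PDE}\label{sec:pde}

\subsection{The fibre}

From now on the notation of Section~\ref{sec:osc} refers to $D=d$, and the same objects for $D=d+1$ carry a hat. The additional direction is the normal to $X$. It has squared length $\sigma$, and we denote the corresponding component of $u_i$ by $z_i$. Thus
\[
\begin{gathered}
\hat\cF=\cF\otimes\fR[z]\,,\qquad \hat N_{il}=N_{il}+z_i\d_{z_l}\,,\\
\hat T_{il}=T_{il}+\sigma\d_{z_i}\d_{z_l}\,,\qquad\hat T^\dagger_{il}=T^\dagger_{il}+\sigma z_iz_l\,.
\end{gathered}
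\]
The normal components of the operators~\eqref{osp} and of the ambient rotations are
\begin{equation}\label{ZP}
Z=\sigma c_i\d_{z_i}+z_i\d_{b_i}\,,\qquad\bar Z=\sigma b_i\d_{z_i}-z_i\d_{c_i}\,,\qquad P^m=\sigma u_i^m\d_{z_i}-z_i\d_i^m\,.
\end{equation}
They preserve the finite-dimensional space $\hat U_\mu$, and $Z$ is symmetric.

The orthogonal projectors onto $\cF^\lambda\otimes\fR[z]$ commute with $\hat T$ and $\hat N$. They split $\hat U_\mu$ into an orthogonal sum of subspaces $\hat U_{\mu,\lambda}$. An element $v\in\hat U_{\mu,\lambda}$ has degree at most $|\mu|-|\lambda|$ in $z$. We denote its part of exactly this degree by $\tau v$. Equivalently, $\tau v$ is the orthogonal projection of $v$ to $\cH^\lambda\otimes\fR[z]$.

A diagram $\lambda\prec\mu$ is obtained from $\mu$ by removing the bottom boxes of some columns. Let $J(\lambda)$ be the set of these columns.

\begin{prop}\label{prop:fibre}
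\begin{enumerate}
\item The map $\tau$ identifies $\hat U_\mu$ with the space of highest weight vectors of weight $\mu$ in $\cH\otimes\fR[z]$. The space $\hat U_{\mu,\lambda}$ vanishes unless $\lambda\prec\mu$. For $\lambda\prec\mu$ it is isomorphic to $U_\lambda$ as a module over $O(d)$ and~\eqref{osp}, and its form is that of $U_\lambda$ times $\sigma^{|\mu|-|\lambda|}$ times a positive number.
\item On $\hat U_\mu$ one has $Z=\sum_j(Z_j^++Z_j^-)$, where $Z_j^+$ adds to $\lambda$ the bottom box of the $j$-th column of $\mu$ and $Z_j^-$ removes it. Moreover,
\[
(Z_j^+)^\dagger=Z_j^-\,,\qquad\half[C,Z_j^\pm]=\pm\ell_jZ_j^\pm\,.
\]
\item The operator $Z^-=\sum_jZ_j^-$ satisfies $\tau Z^-=z_i\d_{b_i}\,\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
The substitution $T^\dagger\mapsto\hat T^\dagger$ is an automorphism of the polynomial ring $\fR[T^\dagger,z]$. By Proposition~\ref{prop:traces}(1), the space $\cH^\lambda\otimes\fR[z]$ is therefore a complement in $\cF^\lambda\otimes\fR[z]$ to the sum of the images of the $\hat T^\dagger_{il}$. The common kernel of the $\hat T_{il}$ is the orthogonal space to this sum, so the form pairs it perfectly with $\cH^\lambda\otimes\fR[z]$. The form is nondegenerate on the latter space, and hence the orthogonal projection from the kernel to it is an isomorphism. This projection commutes with $\hat N$, with $O(d)$ and with~\eqref{osp}.

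By the Pieri rule, $F_\mu$ occurs in $F_\lambda\otimes\fR[z]$ once if $\lambda\prec\mu$ and does not occur otherwise. In the first case $\hat U_{\mu,\lambda}=U_\lambda\otimes v_\lambda$ for a vector $v_\lambda\in M_\lambda\otimes\fR[z]$. All terms of $v_\lambda$ have $z$-degree congruent to $|\mu|-|\lambda|$ modulo 2, and in $z$-degree $s$ the form on $M_\lambda\otimes\fR[z]$ is $\sigma^s$ times a positive one. This proves (1).

The decomposition in (2) follows from Proposition~\ref{prop:traces}(2). The two relations hold because $Z$ is symmetric and because the box in question contributes $2\ell_j$ to $\chi_{d-2}$.

For (3), let $v\in\hat U_{\mu,\lambda}$. The part of $Zv$ of $z$-degree $|\mu|-|\lambda|+1$ is $z_i\d_{b_i}\tau v$. The vectors $Z_j^+v$ have smaller $z$-degree, so this part is also equal to $\tau Z^-v$.
\end{proof}

\subsection{The differential}

Let $\cE$ be the tensor bundle over $X$ with fibre $\hat U_\mu\otimes\Lambda(c_0)$, graded by $G+c_0\d_{c_0}$. We define
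\begin{equation}\label{Q}
\begin{gathered}
Q=c_0K+\cD-\Theta\,\d_{c_0}\,,\qquad
\cD=S^m\nabla_m+\sum_j\big(x_jZ_j^+-Z_j^-\big)\,,\\
K=\nabla^2+\sigma(e-C_L)\,,\qquad e=\nu^2-\tfrac{(d-1)^2}{4}+\chi_{d-1}(\mu)\,.
\end{gathered}
\end{equation}
This operator is real and polynomial in $\nu^2$.

\begin{prop}\label{prop:nilp}
$Q^2=0$ for all $\nu^2$.
\end{prop}

\begin{proof}
By polynomiality we may assume $\nu>0$. We show that $Q$ is then conjugate to a radial reduction, in the sense of~\cite{BS}, of the operator~\eqref{Qflat} in $\fR^{d+1}$.

Let $r$ be the radial coordinate on the cone over $X$. The ambient operator commutes with $r\d_r+G+2c_0\d_{c_0}$. Restrict it to the eigenspace with eigenvalue $w=-\nu-\frac{d-1}2$, and identify elements $\Phi+c_0\Psi$ of this eigenspace with their values at $r=1$. In an orthonormal frame adapted to $X$, the ambient derivative in a tangent direction is $\nabla_m+P_m$. The ambient operator $\hat S^A\d_A$ therefore acts on $\Phi$ as $S^m(\nabla_m+P_m)+Z(w-G)$. On $\Psi$ it acts in the same way with $w$ replaced by $w-2$. It is shown in the Appendix that
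\begin{equation}\label{CZ}
\half[C,Z]=S^mP_m-Z\big(G+\tfrac{d-1}2\big)-2\Theta\bar Z\,.
\end{equation}
Since $[\Theta,\bar Z]=Z$, it follows that $\hat S^A\d_A$ acts as $\cD_\nu+2\Theta\bar Z$ on $\Phi$ and as $\cD_\nu+2\bar Z\Theta$ on $\Psi$, where
\begin{equation}\label{Dnu}
\begin{aligned}
\cD_\nu&=S^m\nabla_m+\half[C,Z]-\nu Z\\
&=S^m\nabla_m+\sum_j\big((\ell_j-\nu)Z_j^+-(\ell_j+\nu)Z_j^-\big)\,.
\end{aligned}
\end{equation}
In the variables $\Phi$ and $\Psi'=\Psi-2\bar Z\Phi$ the ambient operator becomes
\[
(\Phi,\Psi')\longmapsto\Big(\cD_\nu\Phi-\Theta\Psi',\ \big(\Box-2\{\cD_\nu,\bar Z\}-4\bar Z\Theta\bar Z\big)\Phi-\cD_\nu\Psi'\Big)\,,
\]
where $\Box=(\nabla+P)^2+\sigma(w-G)(w-G+d-1)$ is the ambient Laplacian acting on $\Phi$.

To evaluate the second component we use
\[
\{S^m,\bar Z\}=P^m\,,\qquad[P^m,\bar Z]=\sigma\bar S^m\,,\qquad\{Z,\bar Z\}=-\sigma G\,,\qquad\bar Z^2=-\sigma\bar\Theta\,.
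\]
Together with $\cD_\nu=S\cdot(\nabla+P)+Z(w-G)-2\Theta\bar Z$ these give
\[
\{\cD_\nu,\bar Z\}=P\cdot\nabla+P^2+\sigma S\cdot\bar S-\sigma G(w-G)+Z\bar Z+2\sigma\Theta\bar\Theta-2\bar Z\Theta\bar Z\,.
\]
Consequently
\begin{multline*}
\Box-2\{\cD_\nu,\bar Z\}-4\bar Z\Theta\bar Z=\nabla^2+\sigma w(w+d-1)\\
+\sigma\Big(-\sigma P^2-2S\cdot\bar S-2\sigma Z\bar Z-4\Theta\bar\Theta-G(G+d-1)\Big)\,.
\end{multline*}
Since $\hat C_L=C_L-\sigma P^2$, identity~\eqref{casimir} for $D=d+1$ shows that the last bracket is $\hat C-C_L$. On $\hat U_\mu$ we have $\hat C=\chi_{d-1}(\mu)$, so the whole expression equals $K$. Thus $c_0K+\cD_\nu-\Theta\d_{c_0}$ squares to zero.

Finally, let $R$ act on $\hat U_{\mu,\lambda}$ as multiplication by $\prod_{j\in J(\lambda)}(\ell_j+\nu)$. It is invertible, it commutes with $K$, $S^m$ and $\Theta$, and $R^{-1}\cD_\nu R=\cD$.
\end{proof}

\subsection{Equivalent reduction}

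Let $\cE_0\subset\cE$ consist of the elements that are independent of $b$ and $z$. It lies in the summand $\lambda=\mu$. It is annihilated by $\Theta$ and $Z$, and hence by each $Z_j^\pm$. So $\cE_0$ is a subcomplex, with
\[
Q|_{\cE_0}=c_0K+c_i\,\d_i\cdot\nabla\,.
\]
It has no elements of negative degree, and its sections of degree $0$ are the traceless tensor fields of type $\mu$. Since $\chi_d(\mu)-\chi_{d-1}(\mu)=|\mu|$, its equations of motion are exactly~\eqref{FP}.

\begin{prop}\label{prop:reduction}
For every $\nu^2$ the inclusion $\cE_0\subset\cE$ is an equivalence. In particular, every solution of $Q\Upsilon=0$ is gauge equivalent to a unique solution of~\eqref{FP}, with a gauge parameter that is a covariant local expression in $\Upsilon$.
\end{prop}

\begin{proof}
Filter the complex $(\cH\otimes\fR[z],\,z_i\d_{b_i})$ by the degree in $c$. By Proposition~\ref{prop:traces}(3), the graded complex is $\Harm(u)\otimes\Lambda(c)$ tensored with the Koszul complex $\Lambda(b)\otimes\fR[z]$. Hence the inclusion of the elements independent of $b$ and $z$ is a quasi-isomorphism. It commutes with $\mathfrak{gl}(k)$. Taking highest weight vectors and using Proposition~\ref{prop:fibre}(1),(3), we see that $Z^-$ is an acyclic differential on the fibre of $\cE/\cE_0$.

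Choose an $O(d)$-equivariant fibrewise map $\rho$ on $\cE/\cE_0$ that has degree $-1$, raises $|\lambda|$ by one and satisfies $\{-Z^-,\rho\}=1$. No term of $Q$ other than $-Z^-$ lowers $|\lambda|$. So $\{Q,\rho\}=1+n$, where the differential operator $n$ commutes with $Q$ and raises $|\lambda|$. It is therefore nilpotent, and $\rho(1+n)^{-1}$ is a differential operator that contracts $\cE/\cE_0$. As $\cE_0$ has an $O(d)$-invariant complement in $\cE$, the inclusion is a homotopy equivalence.
\end{proof}

\section{Presymplectic structure}\label{sec:presymp}

\subsection{The action}

With respect to $\int(\cdot,\cdot)$ the operator $S^m\nabla_m$ is skew, while the algebraic part of $\cD$ in general is not. We are free to rescale the form on each summand $\hat U_{\mu,\lambda}$. The algebraic part becomes skew if removing the bottom box of column $j$ multiplies the weight by $x_j$. This is the same kind of recursion as the one that determines intertwining operators in the spectrum generating method of~\cite{BOO}. Its solution is
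\begin{equation}\label{weight}
\inner{v}{v'}=(v,Wv')\,,\qquad W\big|_{\hat U_{\mu,\lambda}}=\prod_{j\in J(\lambda)}\big(\ell_j^2-\nu^2\big)\,.
\end{equation}
For $\Upsilon=\Phi+c_0\Psi$ of degree $n$ and $\Upsilon'=\Phi'+c_0\Psi'$ we set
\begin{equation}\label{omega}
\omega(\Upsilon,\Upsilon')=(-1)^{n(n+1)/2}\big(\inner{\Phi}{\Psi'}+\inner{\Psi}{\Phi'}\big)\,.
\end{equation}

\begin{prop}\label{prop:action}
For every real $\nu^2$, the form $\omega$ is a compatible presymplectic structure on $(\cE,Q)$. The associated action is
\begin{equation}\label{action}
\mathcal S=\frac12\int_X\Big(\inner{\Phi}{K\Phi}-2\inner{\Phi}{\cD\Psi}-\inner{\Psi}{\Theta\Psi}\Big)\,,\qquad G\Phi=0\,,\quad G\Psi=-\Psi\,,
\end{equation}
and it is invariant under
\begin{equation}\label{gs}
\delta\Phi=\cD\xi-\Theta\zeta\,,\qquad\delta\Psi=K\xi-\cD\zeta\,,\qquad G\xi=-\xi\,,\quad G\zeta=-2\zeta\,.
\end{equation}
If the mass is not critical, $\omega$ is nondegenerate and the Euler--Lagrange equations of~\eqref{action}, taken modulo~\eqref{gs}, are equivalent to the Fierz--Pauli equations~\eqref{FP}.
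\end{prop}

\begin{proof}
The operator $W$ is symmetric and commutes with $K$, $\Theta$ and $S^m$. By Proposition~\ref{prop:fibre}(2),
\[
(WZ_j^-)^\dagger=Z_j^+W=x_jWZ_j^+\,.
\]
So with respect to $\int\inner{\cdot}{\cdot}$ the operator $\cD$ is skew, while $K$ and $\Theta$ are symmetric. Put $B(\Upsilon,\Upsilon')=\inner{\Phi}{\Psi'}+\inner{\Psi}{\Phi'}$. This is a symmetric form pairing degree $n$ with degree $1-n$. Since $Q\Upsilon=(\cD\Phi-\Theta\Psi)+c_0(K\Phi-\cD\Psi)$, we get
\[
\int B(\Upsilon,Q\Upsilon')=\int\Big(\inner{\Phi}{K\Phi'}-\inner{\Phi}{\cD\Psi'}-\inner{\cD\Psi}{\Phi'}-\inner{\Psi}{\Theta\Psi'}\Big)\,,
\]
which is symmetric in $\Upsilon$ and $\Upsilon'$. The sign $s_n=(-1)^{n(n+1)/2}$ satisfies $s_{1-n}=-s_n$ and $s_{n+1}=-(-1)^ns_n$. Hence $\omega$ is skew and obeys~\eqref{compat}. In degree $0$ we obtain~\eqref{action}, and~\eqref{gs} is $\delta\Upsilon=Q(\xi+c_0\zeta)$.

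If no $x_j$ vanishes then $W$ is invertible, so $\omega$ is nondegenerate by Proposition~\ref{prop:traces}(1). The Euler--Lagrange equations are then $Q\Upsilon=0$, and Proposition~\ref{prop:reduction} applies.
\end{proof}

The operators $\Theta,\bar\Theta,G$ span $\mathfrak{sl}(2)$, so $\Theta$ is an isomorphism from the eigenspace $G=-1$ to the eigenspace $G=1$. The field $\Psi$ is therefore auxiliary, and eliminating it gives
\begin{equation}
\mathcal S=\frac12\int_X\inner{\Phi}{(K-\cD\,\Theta^{-1}\cD)\Phi}\,.
\end{equation}

Note that $\omega$ also restricts to a compatible presymplectic structure on $\cE_0$. There the associated action is $\half\int(\phi,K\phi)$, which misses the divergence constraint. This is why we work with the larger system $\cE$, although the two are equivalent.

\subsection{Example}

Let $\mu=(1)$. Then $\hat U_{\mu,(1)}$ is spanned by $u^m,b,c$ and $\hat U_{\mu,(0)}$ by $z$. We have $Z_1^-b=z$ and $Z_1^+z=\sigma c$. Put $M^2=\sigma x_1=\inner zz$. For $\Phi=A\cdot u+\varphi z$ and $\Psi=\psi b$ the integrand in~\eqref{action} is
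\[
A\cdot\big(\nabla^2-\sigma(d-1)-M^2\big)A+M^2\varphi(\nabla^2-M^2)\varphi+2\psi(\nabla\cdot A+M^2\varphi)-\psi^2
\]
up to a divergence. Eliminating $\psi$ gives the Stueckelberg action
\[
\mathcal S=\int_X\Big(-\tfrac14F_{mn}F^{mn}-\half M^2(A+\nabla\varphi)^2\Big)\,.
\]
At $M=0$ the equations $Q\Upsilon=0$ still contain $\nabla\cdot(A+\nabla\varphi)=0$. But $\varphi$ now lies in the kernel of $\omega$, and the symplectic quotient is Maxwell theory. We show next that the same mechanism works for every diagram and every critical mass.

\section{Gauge fields as symplectic quotients}\label{sec:quotient}

\subsection{Formal cohomology}

Let $H^n(\cE)$ denote the cohomology of $Q$ on formal power series sections at a point of $X$, and similarly for the other complexes below. The isometry algebra and $O(d)$ act on it. The space $H^0$ consists of jets of solutions modulo gauge transformations. More generally, $H^{-q}$ is the space in which the $q$-form fields of the unfolded formulation take values~\cite{BGST}.

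The cohomology in flat space is known~\cite{Sk08,AGT}. We include a proof, since we need it in the whole range~\eqref{range}. For a diagram $\kappa$ with at most $k+1$ rows and $0\leq q\leq k$, put
\[
\kappa^{(q)}=(\kappa_1+1,\ldots,\kappa_q+1,\;\kappa_{q+2},\ldots,\kappa_{k+1})\,.
\]

\begin{prop}\label{prop:flat}
The cohomology of $Q_{\rm flat}$ on $\fR[y]\otimes U_\lambda\otimes\Lambda(c_0)$, $y\in\fR^d$, is concentrated in degrees $-k,\ldots,0$. In degree $-q$ it is the sum of the $V_\kappa$ with $\kappa^{(q)}=\lambda$, each taken once.
\end{prop}

\begin{proof}
Work first with $\cH$ in place of $U_\lambda$, and filter by the degree in $b$. By Proposition~\ref{prop:traces}(3), the graded complex is $\fR[y]\otimes\Harm(u)\otimes\Lambda(b,c,c_0)$ with differential
\begin{equation}\label{koszul}
c_0\Box+c_i\,\d_i\cdot\d_y\,.
\end{equation}
Apart from the factor $\Lambda(b)$, it is dual to the Koszul complex of the elements $y\cdot y$ and $y\cdot u_i$ of the ring $\fR[y,u]/(u_i\cdot u_l)$. By~\eqref{regular} with $s=k+1$, its cohomology is $\Harm(y,u)\otimes\Lambda(b)$. This space is a subcomplex of the original complex, with differential $(u_i\cdot\d_y)\d_{b_i}$, and so its inclusion is a quasi-isomorphism.

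We have $\Harm(y,u)=\bigoplus V_\kappa\otimes F_\kappa$, where now $F_\kappa$ is a $\mathfrak{gl}(k+1)$-module. The operators $u_i\cdot\d_y$ span the abelian nilradical of a parabolic subalgebra with Levi factor $\mathfrak{gl}(k)\oplus\mathfrak{gl}(1)$, and the subcomplex computes its Lie algebra homology. By Kostant's theorem~\cite{Kostant}, the $q$-th homology with coefficients in $F_\kappa$ is the irreducible $\mathfrak{gl}(k)$-module of type $\kappa^{(q)}$. It remains to take highest weight vectors of weight $\lambda$.
\end{proof}

On $X$ we use normal coordinates $y$ and a radially parallel frame, in which $O(d)$ acts linearly. Grade power series by $y\cdot\d_y+G+2c_0\d_{c_0}$. The part of $Q$ of grade zero is the direct sum of the operators $Q_{\rm flat}$ for $\lambda\prec\mu$, and all other terms raise the grade. By the homological perturbation lemma, $H(\cE)$ is the cohomology of the completed flat cohomology with respect to an $O(d)$-equivariant differential. The same holds for the subcomplexes and quotients used below. We can thus treat each type $V_\kappa$ separately. If it does not occur in the flat cohomology, it does not occur in $H$. If it occurs there exactly once, it occurs once in $H$, in the same degree.

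For $\cE_0$ the flat differential is~\eqref{koszul}. Its cohomology lies in degree $0$ and consists of the $\mathfrak{gl}(k)$ highest weight vectors of weight $\mu$ in $\Harm(y,u)$. By the branching rule from $\mathfrak{gl}(k+1)$ to $\mathfrak{gl}(k)$ and Proposition~\ref{prop:reduction},
\begin{equation}\label{HFP}
H^0(\cE)=H^0(\cE_0)=\prod_{\kappa\succ\mu}V_\kappa\,,\qquad H^n(\cE)=0\quad\text{for }n\neq0\,.
\end{equation}
The formal solutions of~\eqref{FP} of type $\kappa$ begin with totally traceless polynomials of degree $|\kappa|-|\mu|$.

\subsection{Critical masses}

Now let $x_j=0$, and let $p,t,f$ be as in~\eqref{ptf}. By~\eqref{weight}, the kernel $\cE''$ of $\omega$ is the sum of the summands with $\lambda_p<j$. The symplectic quotient $\cE'=\cE/\cE''$ has summands labelled by
\begin{equation}\label{spectrum}
\lambda\prec\mu\,,\qquad\lambda_p\geq j\,.
\end{equation}
The action~\eqref{action} depends only on these summands. By Section~\ref{sec:linear}, it defines a BV system on $\cE'$ whose Euler--Lagrange equations are $Q\Upsilon=0$ in $\cE'$.

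\begin{prop}\label{prop:gauge}
At the critical mass $\nu^2=\ell_j^2$ the action~\eqref{action} describes the gauge field of Section~\ref{sec:fields}. More precisely:
\begin{enumerate}
\item The map $H^0(\cE_0)\to H^0(\cE')$ is onto, and its kernel consists of the gauge variations~\eqref{onshell}. The space $H^0(\cE')$ is the product of the $V_\kappa$ with $\kappa\succ\mu$ and $\kappa_{p+1}\geq j$.
\item $H^{-p}(\cE')$ is the module of traceless ambient tensors of type $f$.
\item $H^n(\cE')=0$ for $n\neq0,-p$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\kappa$ with at most $k+1$ rows and $V_\kappa\neq0$, and set $\mu_{k+1}=0$. By Proposition~\ref{prop:flat}, the flat cohomology of $\cE$ has one class of type $\kappa$ in degree $-q$ for each $q$ with $\kappa^{(q)}\prec\mu$. This class belongs to the summand $\lambda=\kappa^{(q)}$. The condition on $q$ reads
\begin{equation}\label{cond}
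\mu_{i+1}\leq\kappa_i+1\leq\mu_i\quad(i\leq q)\,,\qquad\mu_{i+1}\leq\kappa_{i+1}\leq\mu_i\quad(q<i\leq k)\,.
\end{equation}
Suppose that it holds for some $q$. Then the rows with $\kappa_i<\mu_i$ are the first $r$ rows, where $r=q$ or $r=q+1$. There are two cases.

\emph{Case $r=0$.} This means that $\kappa\succ\mu$. There is a single class, in degree $0$. It belongs to $\cE'$ if $\kappa_{p+1}\geq j$ and to $\cE''$ otherwise. In the first situation $H(\cE'')$ has no part of type $\kappa$, so $H(\cE)\to H(\cE')$ is an isomorphism on this type. In the second situation $H(\cE')$ has no part of type $\kappa$.

\emph{Case $r\geq1$.} Here $\mu_{r+1}\leq\kappa_{r+1}\leq\kappa_r<\mu_r$, so \eqref{cond} holds for both $q=r$ and $q=r-1$. There are exactly two classes. The diagrams $\kappa^{(r)}$ and $\kappa^{(r-1)}$ differ only in row $r$, where their lengths are $\kappa_r+1$ and $\kappa_{r+1}$. If both classes belong to $\cE''$, then $H(\cE')$ has no part of type $\kappa$. If both belong to $\cE'$, the type $\kappa$ part of $H(\cE')$ equals that of $H(\cE)$, which is zero by~\eqref{HFP}. The only remaining possibility is
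\[
r=p\,,\qquad\kappa_p\geq j-1\geq\kappa_{p+1}\,.
\]
Then $\cE'$ has a single class, in degree $-p$, and it survives. Together with~\eqref{cond}, these inequalities say exactly that $\kappa\prec f$.

This proves (3) and all of (1) except the description of the kernel. It also shows that
\begin{equation}\label{Hp}
H^{-p}(\cE')=\bigoplus_{\kappa\prec f}V_\kappa
\end{equation}
as an $O(d)$-module.

The kernel in (1) consists of the types $\kappa\succ\mu$ with $\kappa_{p+1}<j$, that is, of those with $\kappa\succ\mu$ and $\kappa\succ\mu^\circ$. By~\eqref{HFP} applied to $\mu^\circ$, the parameter $\epsilon$ in~\eqref{onshell} has precisely the types $\kappa\succ\mu^\circ$. So every variation~\eqref{onshell} lies in the kernel. Conversely, let $\kappa$ be a type in the kernel. The leading term of a parameter of type $\kappa$ is totally traceless, and on it the leading part of~\eqref{onshell} acts as the Pieri map for the general linear group. This map is nonzero on type $\kappa$ whenever $\mu^\circ\subset\mu\subset\kappa$ and $\mu^\circ\prec\kappa$, by Olver's lemma on compositions of Pieri inclusions; see~\cite{SW}. Hence the variations~\eqref{onshell} fill the kernel.

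It remains to prove (2). The space~\eqref{Hp} is finite-dimensional, so after complexification the actions of the isometry algebra and of $O(d)$ combine into an action of $O(d+1)$. The Casimir operator of the isometry algebra acts on tensor fields as $C_L-\sigma\nabla^2=e-\sigma K$. Since $K=\{Q,\d_{c_0}\}$, it acts on cohomology as $e$. Substituting $\nu^2=\ell_j^2$ gives $e=\chi_{d+1}(f)$.

An irreducible $O(d+1)$-module of type $f'$ restricts to the sum of the $V_\kappa$ with $\kappa\prec f'$. The smallest of these diagrams is $(f'_2,f'_3,\ldots)$, and its module is nonzero. The smallest diagram in~\eqref{Hp} is $(f_2,f_3,\ldots)$. So the irreducible summand containing it has type $f'=(f_1',f_2,f_3,\ldots)$. The equality $\chi_{d+1}(f')=\chi_{d+1}(f)$ forces $f'=f$, and by~\eqref{Hp} there are no other summands.
\end{proof}

Part (1) says that the action has the right local degrees of freedom. Part (2) recovers the $p$-form connection of the unfolded description. The vanishing in positive degrees in part (3) says that all Noether identities, and all relations among them, are accounted for. In other words, the BV action on $\cE'$ is proper.

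\section{Flat limit}\label{sec:flat}

On a quadric of radius $L$ the algebraic part of $\cD$ is multiplied by $L^{-1}$ and that of $K$ by $L^{-2}$, while $W$ is unchanged. As $L\to\infty$ with $\nu$ fixed, the summands $\hat U_{\mu,\lambda}$ decouple and $Q$ tends to~\eqref{Qflat} on each of them. The coefficient of each summand in the action can be read off from~\eqref{weight} and Proposition~\ref{prop:fibre}(1). We arrive at the following statement.

\begin{prop}\label{prop:BMV}
As $L\to\infty$ with $\nu$ fixed, the action~\eqref{action} tends to a linear combination, with nonzero coefficients, of flat massless actions of spins $\lambda$. For a massive field each $\lambda\prec\mu$ occurs once. For a gauge field each $\lambda$ satisfying~\eqref{spectrum} occurs once. The coefficient of spin $\lambda$ has the sign of $\prod_{i\in J(\lambda)}\sigma x_i$.
\end{prop}

For $j=\mu_1$ the condition~\eqref{spectrum} says that no box is removed from the upper rectangular block of $\mu$. This is the spectrum conjectured in~\cite{BMV}, and~\eqref{action} is a deformation of the corresponding sum of flat actions to AdS. The other values of $j$ extend this to all the remaining massless and partially massless fields.

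Every diagram in the spectrum can be reached from $\mu$, within the spectrum, by removing one box at a time. So all kinetic terms have the same sign if and only if $\sigma x_i>0$ for each column $i$ from which a box can be removed. In AdS this means $\nu^2>\ell_{\mu_1}^2$ for a massive field and $j=\mu_1$ for a gauge field. In de Sitter space it means $\nu^2<\ell_1^2$ for a massive field and $p=k$ for a gauge field. These are the familiar unitarity conditions~\cite{Met,BBB}.

As an illustration take $\mu=(3,1,1)$ and $d\geq7$, a diagram with three rows and three columns. Here $\ell_1=\frac{d-7}2$, $\ell_2=\frac{d-1}2$ and $\ell_3=\frac{d+1}2$. The summands and their weights are
\[
\begin{array}{c|cccccc}
\lambda&(3,1,1)&(2,1,1)&(1,1,1)&(3,1)&(2,1)&(1,1)\\ \hline
W&1&x_3&x_2x_3&x_1&x_1x_3&x_1x_2x_3
\end{array}
\]
At $x_3=0$ only $(3,1,1)$ and $(3,1)$ survive, and we get the massless field that is unitary in AdS. At $x_1=0$ the first three diagrams survive, and we get the massless field that is unitary in de Sitter space. At $x_2=0$ we get a partially massless field with $p=1$, $t=2$ and $f=(2,1,1,1)$. Its action couples the spins $(3,1,1)$, $(2,1,1)$, $(3,1)$ and $(2,1)$, with weights $1$, $d$, $-3(d-4)$ and $-3d(d-4)$.

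\appendix

\section{Technical details}

We use the notation $n_{il}=u_i\cdot\d_l$, $\gamma_{il}=N_{il}-n_{il}$, $N_b=b_i\d_{b_i}$ and $N_c=c_i\d_{c_i}$, so that $G=N_c-N_b$.

\subsection*{The two forms of the Casimir operator}
Reordering the oscillators, with $b_i\Theta\d_{c_i}=\Theta\bar\Theta-N_c$, gives
\begin{align*}
C_L&=n_{il}n_{li}+(D-k-1)n_{ii}-(u_i\cdot u_l)(\d_i\cdot\d_l)\,,\\
-2S^m\bar S_m&=2E+2\gamma_{il}n_{li}-2n_{ii}+2DN_c\,,\\
\gamma_{il}\gamma_{li}&=(k+1)(N_b+N_c)-N_b^2-N_c^2-2\Theta\bar\Theta+2N_c\,,\\
-T^\dagger_{il}T_{il}&=-(u_i\cdot u_l)(\d_i\cdot\d_l)+2E+2N_bN_c-2\Theta\bar\Theta+2N_c\,,
\end{align*}
where $E=b_ic_l\,\d_i\cdot\d_l+(u_i\cdot u_l)\d_{b_i}\d_{c_l}$. The terms involving $u_i$ or $\d_i$ agree in the two lines of~\eqref{casimir}. In both lines the remaining terms add up to
\[
(D-2)N_b+(D+2)N_c-G^2-4\Theta\bar\Theta\,.
\]

\subsection*{The commutator $[C,Z]$}
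Let $D=d$. The first line of~\eqref{casimir} gives
\begin{align*}
\half[C,c_l]&=c_iN_{li}+\tfrac{d-3}2c_l+T^\dagger_{il}\d_{b_i}\\
&=c_in_{li}+(u_i\cdot u_l)\d_{b_i}+c_l\big(\tfrac{d+1}2-G\big)-2\Theta b_l\,,\\
\half[C,\d_{b_l}]&=-N_{il}\d_{b_i}-\tfrac{d-3}2\d_{b_l}-c_iT_{il}\\
&=-n_{il}\d_{b_i}-c_i\,\d_i\cdot\d_l-\d_{b_l}\big(G+\tfrac{d-1}2\big)+2\Theta\d_{c_l}\,.
\end{align*}
On the other hand,
\[
S^mP_m=\sigma\big(d\,c_l+c_in_{li}+(u_i\cdot u_l)\d_{b_i}\big)\d_{z_l}-z_l\big(c_i\,\d_i\cdot\d_l+n_{il}\d_{b_i}\big)\,.
\]
Multiply the first commutator by $\sigma\d_{z_l}$ and the second by $z_l$, and add them. The result is~\eqref{CZ}.

\end{document}
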